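\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lra}{\leftrightarrow}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{\large\textbf{THE THRESHOLD OF RANDOM CLIFFORD-DEFORMED SURFACE CODES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
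\maketitle
\vspace{-15mm}

\begin{abstract}
In this paper, we consider the surface code deformed by independent random single-qubit Clifford gates, under pure dephasing noise. When all three deformations have positive probability, we show that the error threshold is $1/2$ if and only if the trajectories of an associated mirror model on $\Z^2$ have infinite mean diameter. We prove that the threshold is $1/2$, with exponentially small failure probability, for every law of the deformation that treats $X$ and $Z$ symmetrically. Dua, Kubica, Jiang, Flammia and Gullans conjectured that the threshold is $1/2$ on an explicit region of parameters. Our results prove their conjecture on the axis of symmetry of this region and disprove it on a non-empty open subset.
\end{abstract}

\section{Introduction} \label{Sec1}

\subsection{Threshold of a surface code under dephasing noise} \label{Sub11}

Let $L \geq 3$ be an odd integer and place a qubit at each point of $V_L := \{1, \ldots, L\}^2$. Color the faces of $\Z^2$ like a chessboard with the colors $X$ and $Z$. The \textit{check faces} are the faces with four corners in $V_L$, the $X$-faces with exactly two corners in $V_L$ that lie above or below $V_L$, and the $Z$-faces with exactly two corners in $V_L$ that lie to its left or right. The \textit{check} of such a face is the product, over its corners in $V_L$, of the Pauli operator given by its color. The checks generate the stabilizer group of the (rotated) \textit{surface code}, which encodes one qubit.

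Under \textit{dephasing noise}, each qubit independently suffers a $Z$ error with probability $p$. Numerically, the surface code tolerates this noise up to $p \approx 0.11$ \cite{DKLP02}. One can do much better by conjugating the code with single-qubit Clifford gates. Equivalently, one keeps the code, chooses $P = (P_v) \in \{X,Y,Z\}^{V_L}$, and lets the qubit $v$ suffer the error $P_v$ with probability $p$. A decoder knows $P$, receives the syndrome and returns a Pauli operator. It \textit{fails} unless the product of this operator and the error is a stabilizer, up to a phase. Two periodic choices of $P$ are known to tolerate every $p<1/2$, which is the best possible range.

\begin{theorem} \label{thm1a}
For every $p < 1/2$, the failure probability of the optimal decoder tends to $0$ as $L \to \infty$ in each of the following cases.
\begin{enumerate}
\item (\cite{TDCBBF19}) $P_v = Y$ for every $v$.
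\item (\cite{BTBFB21}) $P_v$ is $X$ or $Z$ according to the parity of $v_1+v_2$.
\end{enumerate}
\end{theorem}

Dua, Kubica, Jiang, Flammia and Gullans \cite{DKJFG24} proposed to choose $P$ at random. Let the $P_v$ be independent with a common law $\nu = (\nu_X, \nu_Y, \nu_Z)$. (The parameters of \cite{DKJFG24} are $\Pi_{XZ} = \nu_X$ and $\Pi_{YZ} = \nu_Y$.) We call $\nu$ \textit{positive} if its three entries are positive. Denote by $F_L(\nu,p)$ the failure probability of the optimal decoder, averaged over $P$, and define the \textit{threshold}
$$
p_c(\nu) := \sup \Big\{ p \in [0,1/2] : \lim_{L \to \infty} F_L(\nu,p) = 0 \Big\}.
$$
From simulations and a heuristic percolation argument, they predicted a region in which the threshold is maximal. In our notation the prediction is the following.

\begin{conjecture} \label{conj1b}
(\cite[Section III]{DKJFG24}) If $\nu_X \leq 1/2$ and $\nu_Z \leq 1/2$, then $p_c(\nu) = 1/2$.
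\end{conjecture}

The case $\nu = (\frac12, 0, \frac12)$ is stated there as a separate conjecture. The cases $\nu_Y \geq 1/2$ and $\nu_X = 1/2$ are also discussed explicitly. The law $(\frac14, \frac12, \frac14)$ is of particular interest, since in their simulations at moderate noise bias it outperforms both codes of Theorem \ref{thm1a}. More recently, Das, Dhara, Medina, Pesah and Dua \cite{DDMPD26} gave a sufficient condition for threshold $1/2$, which compares the number of logical operators that the noise can produce with their weights. They list the random codes among their examples. Our approach needs no estimate of these numbers or weights, and it leads to a condition that is also necessary.

\subsection{Mirror configurations on the square lattice} \label{Sub12}

Let $H_v$ be the set of four half-edges at a vertex $v \in \Z^2$. It can be split into two pairs in three ways, which we name after the Pauli operators. In the pairing $X$ each pair bounds an $X$-face, in the pairing $Z$ each pair bounds a $Z$-face, and in the pairing $Y$ opposite half-edges are paired. An element $P \in \{X,Y,Z\}^{\Z^2}$ thus splits the edges of $\Z^2$ into \textit{trajectories}. These are the paths of a light ray which is reflected by a mirror at the vertices of type $X$ or $Z$, and goes straight through the vertices of type $Y$. For independent $P_v$ this is the completely packed loop model with crossings \cite{NSSO13}.

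We also allow some vertices to be \textit{junctions}, at which all four half-edges are joined. They correspond to the random walk points in the labyrinths of Grimmett, Menshikov and Volkov \cite{GMV96}. Under the measure $\PP_r = \PP_{\nu,r}$, each $P_v$ has law $\nu$, each vertex is a junction with probability $r$, and all these choices are independent.

A walk in $\Z^2$ is \textit{open} if each of its internal vertices $v$ either is a junction, or is entered and left through half-edges paired by $P_v$. Subwalks and reversals of open walks are open. Two edges are in the same \textit{cluster} if some open walk contains both. For sets of vertices $A$ and $B$, we write $A \lra B$ if there is an open walk from $A$ to $B$, and $A \lra_D B$ if there is one inside the set $D$. The relation $\lra$ is not transitive on vertices, because two clusters may pass through the same vertex. Let $\Lambda_n := \{-n, \ldots, n\}^2$ and $\partial \Lambda_n := \{ v : |v|_\infty = n \}$, and put
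$$
\theta_n(r) = \theta_n(\nu,r) := \PP_{\nu,r}(0 \lra \partial \Lambda_n).
$$
The measure $\PP_r$ is invariant under the isometries of $\Z^2$ that preserve the colors of the faces. These act transitively on the vertices, so $\theta_n$ does not depend on the choice of the origin.

\begin{definition} \label{def1c}
The law $\nu$ is \textit{localized} if $\sum_n \theta_n(\nu,0) < \infty$, that is, if the trajectory through a given edge has finite mean diameter. Otherwise $\nu$ is \textit{extended}.
\end{definition}

When $\nu_X = \nu_Z$, the two orientations of a mirror are equally likely at every vertex, and we obtain the Lorentz mirror model. Kozma and Sidoravicius proved the next bound by a parity argument on a cylinder. (It is trivial for $\nu_Y = 1$.)

\begin{theorem} \label{thm1d}
(\cite{KS15}) If $\nu_X = \nu_Z$, then $\theta_n(\nu,0) \geq \frac{1}{2n+1}$ for every $n$. In particular, $\nu$ is extended.
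\end{theorem}

\subsection{Main results and outline of the paper} \label{Sub13}

Our first result describes the laws with threshold $1/2$ in terms of the mirror model.

\begin{theorem} \label{thm1e}
Let $\nu$ be a law on $\{X,Y,Z\}$.
\begin{enumerate}
\item (Theorem \ref{thm4e}) If $\nu$ is extended, then $p_c(\nu) = 1/2$. More precisely, for every $p < 1/2$ there are $C, c > 0$ and a neighborhood of $\nu$ such that
$$
F_L(\nu',p) \leq C e^{-cL}
$$
for every $L$ and every $\nu'$ in this neighborhood.
\item (Theorem \ref{thm5b}) If $\nu$ is localized and positive, then $p_c(\nu) < 1/2$.
\end{enumerate}
\end{theorem}

In the first case, Markov's inequality shows that the random code itself has exponentially small failure probability, except on an event of exponentially small probability. Our second result concerns Conjecture \ref{conj1b}.

\begin{theorem} \label{thm1f}
Let $\nu$ be a law on $\{X,Y,Z\}$.
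\begin{enumerate}
\item (Corollary \ref{cor4f}) If $\nu_X = \nu_Z$, then $p_c(\nu) = 1/2$.
\item (Theorem \ref{thm5d}) If $\nu_Y > 0$ and $\max(\nu_X,\nu_Z) \geq 1/2$, then $p_c(\nu') < 1/2$ for every positive $\nu'$ in a neighborhood of $\nu$.
\end{enumerate}
\end{theorem}

The first part covers the laws $(\frac12,0,\frac12)$ and $(\frac14,\frac12,\frac14)$, as well as uniformly random Clifford gates. The second part shows that Conjecture \ref{conj1b} is false near every point of the two boundary segments $\nu_X = 1/2$ and $\nu_Z = 1/2$ other than their common endpoint. Applied to $(\frac12,\frac12,0)$, it also gives counterexamples with $\nu_Y > 1/2$. We do not locate the exact boundary of the set of extended laws, and we do not prove that this set has interior points. The simulations of \cite{NSSO13} indicate that it does. What Theorem \ref{thm1e}(1) gives in this direction is that, for each $\varepsilon>0$, we have $p_c > 1/2 - \varepsilon$ on a neighborhood of the segment $\nu_X=\nu_Z$.

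In Section \ref{Sec2}, we bound $F_L$ from both sides by the probability that two distinguished trajectories lie in different clusters. We use the Majorana description of the surface code \cite{Kit06, BEKP18}. Its link with the loop model was found by Negari, Sahu and Hsieh \cite{NSH23} for Pauli measurements, and was applied to complete dephasing in \cite{NSBBH26}. In Section \ref{Sec3}, we apply the method of Duminil-Copin, Raoufi and Tassion \cite{DRT19} to see that an extended law percolates for every $r>0$.

The extended case is treated in Section \ref{Sec4}, and it is the main part of the proof. Two usual tools of planar percolation are missing: the Harris inequality does not apply to the pairings, and open walks that cross each other need not lie in the same cluster. We get around both by adding junctions in several rounds, in the manner of Grimmett and Marstrand \cite{GM90}, and by using Friedgut's junta theorem \cite{Fri98}. The localized case is treated in Section \ref{Sec5}. The counterexamples come from an enhancement argument of Aizenman--Grimmett type \cite{AG91}. Li \cite{Li21} used such an argument for the Manhattan pinball model, which is the case $\nu_Z = 0$ of the mirror model.

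\section{Logical operators and clusters} \label{Sec2}

We first define a finite graph $G_L$ with vertex set $V_L$ and half-edges $\bigcup_{v \in V_L} H_v$. It contains the edges of $\Z^2$ between points of $V_L$. For each check face with two corners in $V_L$, we join the two half-edges that bound this face and point out of $V_L$ into one edge, called an \textit{arc}. Since $L$ is odd, exactly one half-edge is left over at each of the four corners of $V_L$. We regard these as pendant edges and call them \textit{terminals}. The graph $G_L$ is connected and planar, and its bounded faces correspond to the $L^2-1$ check faces.

Trajectories and clusters in $G_L$ are defined as in $\Z^2$. Two trajectories $\gamma_1$, $\gamma_2$ join the terminals in pairs, and all the others are closed. Put
$$
u_L(\nu,r) := \PP_{\nu,r}(\gamma_1 \text{ and } \gamma_2 \text{ lie in different clusters of } G_L).
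$$
This is a non-increasing function of $r$.

Pauli operators on $V_L$ modulo phases form a vector space of dimension $2L^2$ over $\F_2$, with the symplectic form that records commutation. Let $S$ be the span of the checks. For $x \in \F_2^{V_L}$, write $P^x := \prod_v P_v^{x_v}$, and let $\CC := \{ x : P^x \in S^{\perp} \}$ be the space of errors with trivial syndrome. For $x \in \CC$, set $b(x) := 0$ if $P^x \in S$ and $b(x) := 1$ otherwise. For $J \subset V_L$, let $\CC_J$ be the set of $x \in \CC$ that vanish on $J$.

\begin{lemma} \label{lem2a}
The map $b : \CC \to \F_2$ is linear and non-zero. If $J$ is the set of junctions, then $b$ is non-zero on $\CC_J$ if and only if $\gamma_1$ and $\gamma_2$ lie in different clusters.
\end{lemma}

\begin{proof}
Identify the Pauli operators at $v$ with the even subsets of $H_v$ modulo complementation, so that each of $X$, $Y$, $Z$ is represented by either pair of the pairing with the same name. The symplectic form becomes the parity of the intersection. Let $\EE$ be the space of sets $A$ of edges of $G_L$ such that $|A \cap H_v|$ is even for every $v$. Let $\partial A$ be the set of terminals in $A$, and let $\Phi(A)$ be the Pauli operator $(A \cap H_v)_v$. The map $\Phi$ is linear. Since $G_L$ is connected, its kernel consists of the empty set and the set of all edges.

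The subspace $\EE_0 := \ker \partial$ has the boundaries of the bounded faces as a basis, and $\Phi$ sends them to the checks. Hence $\Phi(\EE_0) = S$ and $\dim S = L^2-1$. The image of $\partial$ consists of the even sets of terminals, so $\dim \EE = L^2+2$ and $\dim \Phi(\EE) = L^2+1 = \dim S^{\perp}$. Every edge other than a terminal has two half-edges, and therefore
$$
\langle \Phi(A), \Phi(A') \rangle = \sum_v |A \cap A' \cap H_v| = |\partial A \cap \partial A'| \pmod 2 .
$$
It follows that $\Phi(\EE) = S^{\perp}$, and that $\Phi(A) \notin S$ exactly when $|\partial A| = 2$.

Now $\Phi(A) = P^x$ means that $A$ is a union of trajectories, and that $x_v=1$ exactly when $A$ contains just one of the two pairs at $v$. In this case $b(x)$ is the parity of the number of $\gamma_i$ contained in $A$, which proves the first assertion. Moreover, $x$ vanishes on $J$ if and only if $A$ is a union of clusters. This proves the second.
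\end{proof}

The next lemma compares bit flips with erasures. Comparisons of this kind for the recovery of a whole codeword appear in \cite{HSS21}. We need one for a single linear functional, and we include a proof without claiming the inequality as new. For $0<p<1/2$, put
$$
\beta := 2\sqrt{p(1-p)}, \qquad \rho(p) := \frac{1-\beta}{1+\beta} > 0.
$$

\begin{lemma} \label{lem2b}
Let $V$ be a finite set, $\CC \subset \F_2^V$ a subspace and $b$ a non-zero linear functional on $\CC$. Let $x$ be uniform in $\CC$, and let $y$ be obtained by flipping each bit of $x$ independently with probability $p$. Let $f(p)$ be the least error probability of a guess for $b(x)$ based on $y$. Let $u(r)$ be the probability that $b$ is non-zero on $\CC_J$, where $J$ contains each element of $V$ independently with probability $r$. Then
$$
\tfrac12 u(1-2p) \leq f(p) \leq \tfrac12 u(\rho(p)).
$$
\end{lemma}

\begin{proof}
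We can generate $y$ by copying $x$ on a random set $J$ of density $1-2p$ and using uniform bits elsewhere. If $b$ is non-zero on $\CC_J$, then $b(x)$ is uniform given $(J,y)$. This gives the lower bound.

For the upper bound, choose $q \in \CC$ independently of $(x,y)$, with probability proportional to $\beta^{|q|}$, where $|q|$ is the Hamming weight. Let $y'$ be obtained from $y$ by replacing the bits in $\supp q$ with fresh uniform bits, and put $x' := x+q$. Write $w(0) := 1-p$ and $w(1) := p$. Since $\beta/2 = \sqrt{w(0)w(1)}$, the probability of a triple $(x,x',y')$ is proportional to
$$
\prod_{v \in \supp q} \frac{\beta}{2} \prod_{v \notin \supp q} w(y'_v+x_v) = \prod_{v} \sqrt{w(y'_v+x_v)} \; \prod_{v} \sqrt{w(y'_v+x'_v)} .
$$
Thus $x$ and $x'$ are independent and identically distributed given $y'$. Consider the randomized rule which produces $y'$ from $y$, draws a fresh sample $x''$ from the conditional law of $x$ given $y'$, and guesses $b(x'')$. The pair $(x,x'')$ has the same law as $(x,x')$, so
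\begin{equation} \label{eq2a}
f(p) \leq \PP(b(q) = 1).
\end{equation}

We estimate this with the coupling of Edwards and Sokal \cite{ES88}. Let $J$ contain each element of $V \setminus \supp q$ independently with probability $1-\beta$. The probability of $(q,J)$ is proportional to $(1-\beta)^{|J|} \beta^{|V \setminus J|} 1_{q \in \CC_J}$. Given $J$, the vector $q$ is uniform in $\CC_J$, so the right-hand side of (\ref{eq2a}) is half the probability that $b$ is non-zero on $\CC_J$. The probability of $J$ is proportional to $(1-\beta)^{|J|} \beta^{|V \setminus J|} |\CC_J|$, and adding an element to $J$ divides $|\CC_J|$ by at most $2$. Given the rest of $J$, each $v$ therefore lies in $J$ with probability at least $\frac{1-\beta}{(1-\beta) + 2\beta} = \rho(p)$. Hence $J$ stochastically dominates the independent random set of density $\rho(p)$, and the upper bound follows.
\end{proof}

\begin{proposition} \label{prop2c}
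For every $\nu$, $L$ and $0<p<1/2$, we have
$$
\tfrac12 u_L(\nu, 1-2p) \leq F_L(\nu,p) \leq \tfrac12 u_L(\nu, \rho(p)).
$$
\end{proposition}

\begin{proof}
Fix $P$ and let $P^e$ be the error. Knowing the syndrome is the same as knowing the coset $e + \CC$. If $x \in \CC$ is uniform and independent of $e$, then $y := x+e$ is a uniform element of this coset, so it carries no further information on $e$. The errors in the coset fall into two classes modulo $S$, distinguished by the value of $b(y+e) = b(x)$. Hence the optimal decoder fails with probability $f(p)$. Now apply Lemmas \ref{lem2a} and \ref{lem2b} and average over $P$.
\end{proof}

\begin{remark} \label{rmk2d}
Suppose that each qubit $v$ is independently measured in the basis $P_v$ with probability $1-r$, as in \cite{BBDM23, LY24}. By Lemma \ref{lem2a}, $u_L(\nu,r)$ is the probability that a non-trivial logical operator gets measured. Propositions \ref{prop4d} and \ref{prop5a} below therefore also show that, for positive $\nu$, the encoded qubit survives with probability tending to $1$ for every $r>0$ if and only if $\nu$ is extended.
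\end{remark}

\section{Percolation} \label{Sec3}

In this section, we examine the effect of a small density of junctions. We start with a standard finite-size criterion.

\begin{lemma} \label{lem3a}
There is an absolute constant $c_0>0$ with the following property. If $n \theta_n(\nu,r) < c_0$ for some $n \geq 1$, then $\theta_N(\nu,r)$ decays exponentially in $N$.
\end{lemma}

\begin{proof}
Partition $\Z^2$ into a grid of boxes of $n \times n$ vertices. Call a box \textit{bad} if an open walk joins it to a vertex at $\ell^\infty$-distance $n$ from it. This event depends only on the box and the eight boxes around it. Considering the last vertex of the walk in the box, we see that it has probability at most $4n\theta_n < 4c_0$. If $N \geq 3n$, then every box visited by an open walk from $0$ to $\partial \Lambda_N$ is bad. Such a walk gives a self-avoiding path of $k := \lfloor N/n \rfloor$ bad boxes starting from the box of $0$. There are at most $4^k$ paths, and each contains at least $k/9$ boxes that are bad independently of each other. Hence $\theta_N \leq 4^k (4c_0)^{k/9}$, which suffices if $c_0$ is small.
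\end{proof}

\begin{corollary} \label{cor3b}
\begin{enumerate}
\item The set of localized laws is open. If $\nu$ is localized, then $\theta_n(\nu,r)$ decays exponentially for some $r \in (0,1)$.
\item If $\nu$ is extended, then $\theta_n(\nu,0) \geq c_0/n$ for every $n \geq 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the non-increasing sequence $\theta_n(\nu,0)$ is summable, then $n\theta_n(\nu,0) \to 0$. For fixed $n$, the function $\theta_n$ is a polynomial in $(\nu,r)$. Both parts now follow from Lemma \ref{lem3a}.
\end{proof}

The \textit{state} of a vertex consists of its pairing and the indicator that it is a junction. Call an event \textit{increasing} if it depends on finitely many states and is preserved whenever the state of a vertex is replaced by any state that is a junction. The events $A \lra_D B$ with $D$ finite are increasing. Let $\Inf_v(E)$ be the probability that resampling the state of $v$ changes the indicator of $E$.

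\begin{lemma} \label{lem3c}
For every increasing event $E$, we have $\sum_v \Inf_v(E) \leq 2 \frac{d}{dr} \PP_r(E)$.
\end{lemma}

\begin{proof}
Call $v$ \textit{pivotal} if $E$ holds when $v$ is a junction and fails when it is not, everything else being fixed. By Russo's formula, the derivative is the expected number of pivotal vertices. If two configurations differ only at $v$ and exactly one lies in $E$, then $v$ is pivotal in the other one. Hence $\Inf_v(E) \leq 2\PP_r(v \text{ is pivotal})$.
\end{proof}

We will use the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS05}. It says that if an algorithm decides an event $E$ in a finite product probability space by reading coordinates one at a time, and it reads $v$ with probability $\delta_v$, then
\begin{equation} \label{eq3a}
\PP(E)(1-\PP(E)) \leq \sum_v \delta_v \Inf_v(E).
\end{equation}
Given Lemma \ref{lem3c}, the next proposition is a direct application of the argument of \cite{DRT19}.

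\begin{proposition} \label{prop3d}
If $\nu$ is extended, then $\theta(r) := \lim_{n \to \infty} \theta_n(r)$ is positive for every $r>0$.
\end{proposition}

\begin{proof}
Put $\Sigma_n := \sum_{j=0}^{n-1} \theta_j$. For $1 \leq k \leq n$, the event $0 \lra \partial \Lambda_n$ is decided by exploring the vertices $v$ with $\partial \Lambda_k \lra_{\Lambda_n} v$. This algorithm reads $v$ with probability at most $\theta_j$, where $j = \big| |v|_\infty - k \big|$. The average of this bound over $k$ is at most $2\Sigma_n/n$. By (\ref{eq3a}) and Lemma \ref{lem3c}, we get $\theta_n(1-\theta_n) \leq 4 \Sigma_n \theta_n'/n$.

Suppose that $\theta(r) = 0$ for some $r>0$. Then there is $n_0 \geq 1$ such that for every $n \geq n_0$, on the interval $[0,r]$ we have $\theta_n \leq 1/2$ and hence
\begin{equation} \label{eq3b}
\theta_n' \geq \frac{n \theta_n}{8 \Sigma_n}.
\end{equation}
Integrate $\theta_n'/\theta_n$ over $[0,r/2]$ and use Corollary \ref{cor3b}(2). This gives $rn/(16 \Sigma_n(r/2)) \leq \log(n/c_0)$, so $\log \Sigma_n(r/2) \geq (1-o(1)) \log n$. Since $\theta_n/\Sigma_n \geq \log(\Sigma_{n+1}/\Sigma_n)$, the inequality (\ref{eq3b}) also gives
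$$
\sum_{n=n_0}^{N} \frac{\theta_n'}{n} \geq \frac18 \left( \log \Sigma_{N+1} - \log n_0 \right).
$$
Integrating over $[r/2,r]$, we obtain $\sum_{n=n_0}^{N} \theta_n(r)/n \geq (r/16 - o(1)) \log N$. This contradicts $\theta_n(r) \to 0$.
\end{proof}

\section{Threshold of the random code: the extended case} \label{Sec4}

By \textit{sprinkling} with density $\varepsilon$ we mean turning each vertex into a junction with probability $\varepsilon$, independently of everything else. This transforms $\PP_r$ into $\PP_{r'}$ for some $r' \leq r+\varepsilon$. The first lemma, which is modeled on \cite{GM90}, is our substitute for the Harris inequality.

\begin{lemma} \label{lem4a}
Let $A$, $B$, $B'$ be non-empty subsets of a finite set $D \subset \Z^2$, and let $r + \varepsilon \leq 1$. Then
$$
\PP_{r+\varepsilon}(A \lra_D B') \geq \varepsilon \, \PP_r(A \lra_D B) \min_{v \in B} \PP_r(v \lra_D B').
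$$
\end{lemma}

\begin{proof}
Let $T := \{ v : A \lra_D v \}$. For a fixed set $T_0$, the event $T = T_0$ depends only on the states in $T_0$. Let $E(T_0)$ be the event that there is an open walk in $D$ from a vertex $t \in T_0$ to $B'$ which does not return to $T_0$. This event depends only on the states outside $T_0$. It contains the event $v \lra_D B'$ for each $v \in T_0$, as we see from the last visit of a walk to $T_0$. Summing over the sets $T_0$ that meet $B$, we find that $E(T)$ holds with probability at least $\PP_r(A \lra_D B) \min_{v \in B} \PP_r(v \lra_D B')$. On this event, choose $t$ by a fixed rule and sprinkle with density $\varepsilon$. If $t$ becomes a junction, then the open walks from $A$ to $t$ and from $t$ to $B'$ concatenate to an open walk.
\end{proof}

The second lemma turns a positive probability into a probability close to $1$. It relies on Friedgut's junta theorem \cite{Fri98}, in the following form for general product spaces \cite[Section 10.3]{OD14}. For all $\lambda, I, \delta > 0$ there is an integer $M$ with this property: if $E$ is an event in a finite power of a probability space whose atoms have mass at least $\lambda$, and $\sum_v \Inf_v(E) \leq I$, then $\PP(E \triangle E') \leq \delta$ for some event $E'$ that depends on at most $M$ coordinates. The use of translated copies of these coordinates is in the spirit of \cite{Fri99}.

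\begin{lemma} \label{lem4b}
Given $\nu$, $0<r<r'<1$ and $0<\eta<1$, there is an integer $K$ such that every increasing event $E$ with $\PP_r(E) \geq \eta$ satisfies
$$
\PP_{r'} \Big( \bigcup_{x \in (2\Z)^2 \cap \Lambda_K} (E+x) \Big) \geq 1-\eta,
$$
where $E+x$ is the translate of $E$ by $x$.
\end{lemma}

\begin{proof}
Put $\varepsilon := (r'-r)/2$. There is $s \in [r,r+\varepsilon]$ at which the derivative of $\PP_s(E)$ is at most $1/\varepsilon$. By Lemma \ref{lem3c} and the junta theorem, there is an event $E'$ depending on a set $U$ of at most $M$ vertices such that $\PP_s(E \triangle E') \leq \eta^2/4$. Here we discard the states of probability zero, and $M$ depends only on $\nu$, $r$, $r'$ and $\eta$. We have $\PP_s(E') \geq \eta/2$, and so $\PP_s(E \mid E') \geq 1-\eta/2$. Hence $E$ has conditional probability at least $1-\eta/2$ given some assignment of states to $U$. As $E$ is increasing, it holds with probability at least $1-\eta/2$ in the configuration obtained from a sample of $\PP_s$ by turning all of $U$ into junctions.

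Choose $N$ with $(1-\varepsilon^M)^N \leq \eta/2$. A translate of $U$ meets at most $M^2$ translates of $U$. So for some $K$ depending only on $M$ and $N$, there are $x_1, \ldots, x_N \in (2\Z)^2 \cap \Lambda_K$ such that the sets $U+x_i$ are disjoint. Sprinkle a sample of $\PP_s$ with density $\varepsilon$. With probability at least $1-\eta/2$, all of $U+x_i$ is sprinkled for some $i$. The first such $i$ is independent of the sample, so $E+x_i$ then holds with conditional probability at least $1-\eta/2$.
\end{proof}

A \textit{horizontal crossing} of a lattice rectangle is an open walk inside it from its left side to its right side. \textit{Vertical crossings} are defined similarly.

\begin{proposition} \label{prop4c}
Let $\nu$ be extended, $r, \eta \in (0,1)$ and $k \geq 1$ an integer. For all sufficiently large $n$, every rectangle of width $kn$ and height $n$ has a horizontal crossing with $\PP_r$-probability greater than $1-\eta$. The same holds with the two directions exchanged.
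\end{proposition}

\begin{proof}
Put $m := \lfloor n/10 \rfloor$ and $a := (r/4)^4 \theta(r/4)/8$, which is positive by Proposition \ref{prop3d}. Let $v$ be a vertex. Choose an $X$-face with corner $v$, and let $Q$ be the square of side length $2m-1$ with the same center. Then $Q \subset v + \Lambda_m$. Divide the boundary of $Q$ into eight half-sides. The symmetries of $Q$ preserve the measure and permute the half-sides transitively. So for each half-side, some corner of the face is joined to it inside $Q$ with $\PP_{r/4}$-probability at least $\theta(r/4)/8$. This probability does not decrease if we condition the four corners to be junctions. Therefore $v$ itself is joined inside $Q$ to any given half-side with probability at least $a$.

Let $j := 20(k+1)$ and $D := [-m, jm] \times [-2m,2m]$. For $0 \leq i \leq j$, let
$$
B_i := [i(m-1), im] \times [-m,m].
$$
Suppose that $v \in B_i$ and $i<j$. If $v_2 \leq 0$, then the upper half of the right side of $Q$ lies in $B_{i+1}$, and otherwise the lower half does. Since $Q \subset D$, we get $\PP_{r/4}(v \lra_D B_{i+1}) \geq a$. Applying Lemma \ref{lem4a} $j$ times with $\varepsilon = r/(4j)$, we obtain
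$$
\PP_{r/2}(0 \lra_D B_j) \geq (\varepsilon a)^j .
$$
The right-hand side does not depend on $n$. Apply Lemma \ref{lem4b} with $\min(\eta/2, (\varepsilon a)^j)$ in place of $\eta$. We get a constant $K$, independent of $n$, such that with $\PP_r$-probability greater than $1-\eta$ there is an open walk in the strip $\{ |v_2| \leq 2m+K \}$ from $\{ v_1 \leq K \}$ to $\{ v_1 \geq j(m-1)-K \}$. For large $n$ we have $4m+2K+4 \leq n$ and $j(m-1) \geq kn+2K+4$. After a translation by a suitable vector in $(2\Z)^2$, such a walk contains a horizontal crossing of the given rectangle. Reflection in the diagonal preserves the measure and gives the vertical case.
\end{proof}

We now glue these crossings together and attach $\gamma_1$ and $\gamma_2$ to them.

\begin{proposition} \label{prop4d}
Let $\nu$ be extended and $r \in (0,1)$. There are $C, c>0$ and a neighborhood of $\nu$ such that $u_L(\nu',r) \leq Ce^{-cL}$ for every $L$ and every $\nu'$ in this neighborhood.
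\end{proposition}

\begin{proof}
Put $\delta := 32^{-50}$. Choose $N$ so that the random bipartite graph with $N+N$ vertices and edge probability $r/3$ is connected with probability at least $1-\delta/10$. Then choose $n$ so that the conclusion of Proposition \ref{prop4c} holds at density $r/3$ with $k=12N$ and $\eta = \delta/(20N)$. Up to translations by $(2\Z)^2$ this conclusion involves finitely many rectangles, so it also holds for all $\nu'$ near $\nu$. We use no other property of the law. Start with a sample of $\PP_{\nu',r/3}$ and sprinkle twice with density $r/3$.

\begin{enumerate}
\item Let $R := N(n+1)$. We may assume that $L \geq R$. Split $\{1, \ldots, L\}$ into $\ell$ intervals, each with between $R$ and $2R$ points. Their products divide $V_L$ into an $\ell \times \ell$ array of \textit{blocks}. In each interval choose $N$ disjoint subintervals of $n+1$ points. They define $N$ horizontal strips in each row of blocks and $N$ vertical strips in each column. Two blocks are \textit{adjacent} if they are consecutive in a row or a column. Let $B^+$ be the union of a block $B$ and the blocks adjacent to it.

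Each of the $2N$ strips through $B$ meets $B^+$ in a rectangle of length at most $6R \leq 12Nn$. Call $B$ \textit{crossed} if, before sprinkling, each of these rectangles has a crossing in the direction of its strip. This fails with probability at most $2N\eta = \delta/10$. If $B$ is crossed, select $2N$ such crossings by a fixed rule that depends only on the states in $B^+$. We call them the \textit{walks of} $B$.

\item Let $B$ and $B'$ be crossed blocks that are equal or adjacent. If they are in the same row, consider the horizontal walks of $B$ and the vertical walks of $B'$. Otherwise consider the vertical walks of $B$ and the horizontal walks of $B'$. Each walk in the first family shares a vertex with each walk in the second. These $N^2$ vertices are distinct, since parallel strips are disjoint. Form a bipartite graph on the two families by joining two walks if they share a vertex that is chosen in the first sprinkling. By the choice of $N$, this graph is connected with conditional probability at least $1-\delta/10$. When it is connected, the $2N$ walks lie in one cluster of $G_L$.

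Call $B$ \textit{good} if $B$ and all adjacent blocks are crossed, and the graph of $(B,B')$ is connected for each $B'$ equal or adjacent to $B$. Otherwise call $B$ \textit{bad}. A block is bad with probability at most $\delta$. This event depends only on the blocks within distance $2$ in the array. All walks of the blocks in a connected set of good blocks lie in one cluster.

\item Suppose that there are fewer than $\ell/2$ disjoint paths of good blocks from the left of the array to the right. By Menger's theorem and planar duality, there is then a self-avoiding path of blocks from top to bottom, with diagonal steps allowed, that has fewer than $\ell/2$ good blocks. If it has $h \geq \ell$ blocks, then at least $h/2$ are bad. Any set of at least $h/2$ blocks contains at least $h/50$ blocks that are bad independently of each other. The probability of such a path is therefore at most
$$
\sum_{h \geq \ell} \ell \, 8^h 2^h \delta^{h/50} = 2\ell \, 2^{-\ell}.
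$$
The same bound holds in the other direction. So with probability at least $1-4\ell \, 2^{-\ell}$, there are at least $\ell/2$ disjoint paths of good blocks in each of the two directions. Their union $\mathcal{G}$ is connected, so all walks of its blocks lie in one cluster.

\item The trajectories $\gamma_1$ and $\gamma_2$ are not affected by sprinkling. Each joins two different corners of $V_L$, and it does so by nearest-neighbor steps, because an arc joins neighboring vertices. Hence the blocks visited by $\gamma_i$ contain a path across the array, horizontally or vertically. It follows that $\gamma_i$ visits at least $\ell/2$ blocks of $\mathcal{G}$. The second sprinkling turns all vertices of a given block into junctions with probability at least $\kappa := (r/3)^{4R^2}$, independently for different blocks. If this happens in a block of $\mathcal{G}$ visited by $\gamma_i$, then $\gamma_i$ belongs to the cluster found in step 3.
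\end{enumerate}
Altogether $u_L(\nu',r) \leq 4\ell \, 2^{-\ell} + 2(1-\kappa)^{\ell/2}$, and $\ell \geq L/(2R)$.
\end{proof}

\begin{theorem} \label{thm4e}
Let $\nu$ be extended and $p<1/2$. There are $C,c>0$ and a neighborhood of $\nu$ such that $F_L(\nu',p) \leq Ce^{-cL}$ for every $L$ and every $\nu'$ in this neighborhood. In particular, $p_c(\nu)=1/2$.
\end{theorem}

\begin{proof}
The case $p=0$ is trivial. Otherwise apply Proposition \ref{prop4d} with $r = \rho(p)$ and use the upper bound of Proposition \ref{prop2c}.
\end{proof}

Together with Theorem \ref{thm1d}, this gives the positive part of Theorem \ref{thm1f}.

\begin{corollary} \label{cor4f}
If $\nu_X = \nu_Z$, then $p_c(\nu) = 1/2$.
\end{corollary}

\section{Threshold of the random code: the localized case} \label{Sec5}

Even when all clusters of $\Z^2$ are small, the arcs of $G_L$ can chain them into long clusters along the boundary. We show by a parity count that these chains can be cut on one pair of opposite sides.

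\begin{proposition} \label{prop5a}
Let $\nu$ be positive and $r<1$. If $\theta_n(\nu,r)$ decays exponentially, then $\liminf_{L \to \infty} u_L(\nu,r) > 0$.
\end{proposition}

\begin{proof}
Sample the configuration on all of $\Z^2$ and put $m := (L+1)/2$. Let $E$ be the event that, for $i=1,2$, no vertex $v$ on a side of $V_L$ with $|v_i-m| > K$ is joined by an open walk to the line $\{ x_i = m \}$. A union bound gives
$$
1-\PP_r(E) \leq 8 \sum_{k>K} \theta_k + 4L \theta_{m-1}.
$$
We can thus fix $K$ such that $\PP_r(E) \geq 1/2$ for all large $L$, and we assume $m > 2K+5$. Let $U$ be the set of vertices on a side of $V_L$ within distance $K+1$ of the midpoint of that side. Then $|U| = 4(2K+3)$. We claim that every configuration in $E$ can be modified on $U$ so that $\gamma_1$ and $\gamma_2$ lie in different clusters of $G_L$. The event that such a modification exists does not depend on the states in $U$. So the claim gives
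$$
u_L(\nu,r) \geq \tfrac12 \big( (1-r) \min(\nu_X,\nu_Y,\nu_Z) \big)^{|U|},
$$
as required.

Let $A$ be a union of clusters of $\Z^2$. We regard it as a set of half-edges of $G_L$, and call an arc \textit{split} by $A$ if exactly one of its two halves lies in $A$. Each $|A \cap H_v|$ is even. Summing over $v \in V_L$, we get
\begin{equation} \label{eq5a}
\# \{ \text{terminals in } A \} + \# \{ \text{arcs split by } A \} \equiv 0 \pmod 2 .
\end{equation}
Assume that $E$ holds. Let $A_i$ be the union of the clusters of $\Z^2$ that have an edge with an endpoint in $\{ x_i \leq m \}$. For a vertex $v$ on a side of $V_L$, the set $A_i$ contains all of $H_v$ if $v_i \leq m$, and none of $H_v$ if $v_i > m+K$. Thus $A_i$ contains exactly two terminals. The arcs split by $A_1$ have their endpoints in $U$ and lie on the top or bottom side. Denote their numbers by $n_{\mathrm t}$ and $n_{\mathrm b}$. Define $n_{\mathrm l}$ and $n_{\mathrm r}$ in the same way for $A_2$ and the left and right sides.

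The set $A_1 \cap A_2$ is also a union of clusters. It contains exactly one terminal, and it splits exactly $n_{\mathrm b}+n_{\mathrm l}$ arcs. Applying (\ref{eq5a}) to $A_1$, $A_2$ and $A_1 \cap A_2$, we obtain
$$
n_{\mathrm t} \equiv n_{\mathrm b}, \qquad n_{\mathrm l} \equiv n_{\mathrm r}, \qquad n_{\mathrm b} + n_{\mathrm l} \equiv 1 \pmod 2 .
$$
So either $n_{\mathrm t}$ and $n_{\mathrm b}$ are both even, or $n_{\mathrm l}$ and $n_{\mathrm r}$ are both even. The two cases are handled in the same way, and we treat the first.

Remove from $A_1$ the halves of the split arcs. The result is a set of edges of $G_L$. Its vertices of odd degree lie in $U$, with an even number in the top row and an even number in the bottom row. Pair them by paths along these rows and take the symmetric difference with those paths. We obtain a set $A$ with even degree at every vertex and exactly two terminals, such that $A \cap H_v = A_1 \cap H_v$ for $v \notin U$. Now make each $v \in U$ a non-junction, with a pairing for which $A \cap H_v$ is a union of pairs. In the new configuration, $A$ is a union of clusters of $G_L$ that contains exactly two terminals. This proves the claim.
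\end{proof}

\begin{theorem} \label{thm5b}
If $\nu$ is localized and positive, then $p_c(\nu) < 1/2$.
\end{theorem}

\begin{proof}
Take $r$ as in Corollary \ref{cor3b}(1). By Propositions \ref{prop2c} and \ref{prop5a}, $F_L(\nu,p) \geq \frac12 u_L(\nu,r)$ stays bounded away from $0$ for every $p$ with $(1-r)/2 \leq p < 1/2$. Also $F_L(\nu,1/2) = 1/2$. Hence $p_c(\nu) \leq (1-r)/2$.
\end{proof}

It remains to find localized laws in the region of Conjecture \ref{conj1b}. For $\nu_Z=0$ the next proposition follows from the work of Li \cite{Li21}.

\begin{proposition} \label{prop5c}
If $\nu_Y>0$ and $\max(\nu_X,\nu_Z) \geq 1/2$, then $\nu$ is localized.
\end{proposition}

\begin{proof}
A unit translation exchanges the roles of $X$ and $Z$, so we may assume that $\nu_X \geq 1/2$. Let $\LL$ be the graph whose sites are the $X$-faces, and in which each vertex $v$ of $\Z^2$ is a bond between the two $X$-faces at $v$. It is a square lattice. Call the bond $v$ \textit{occupied} if $P_v \neq X$ and \textit{vacant} otherwise. Each edge of $\Z^2$ bounds exactly one $X$-face. A trajectory moves from one $X$-face to another exactly when it passes through an occupied bond.

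We use the theorem that bond percolation on the square lattice with parameter less than $1/2$ has exponentially decaying cluster radius (\cite{Kes80}, \cite[Chapters 5 and 11]{Gri99}). It settles the case $\nu_X > 1/2$ at once. Assume from now on that $\nu_X = 1/2$. Generate $P$ by occupying each bond with probability $1/2$ and, independently, \textit{marking} it with probability $2\nu_Y$. An occupied bond has type $Y$ if it is marked and type $Z$ if it is not.

\begin{enumerate}
\item We first describe a pattern that reflects trajectories. A unit square of $\LL$ consists of the four $X$-faces around a $Z$-face, say $[0,1]^2$. Suppose that its four sides have type $Y$. If the eight bonds leaving the square are vacant, then the edges of the four faces form two trajectories, namely the boundaries of the rectangles
$$
[0,1] \times [-1,2] \quad \text{and} \quad [-1,2] \times [0,1].
$$
The eight bonds are the corners of these rectangles. Two of them that leave from adjacent sites of the square are corners of different rectangles. Now allow two such bonds to have arbitrary types, and keep the other six vacant. A trajectory that enters the square through one of the two bonds goes once around the corresponding rectangle and leaves through the same bond.

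\item From now on, coordinates and boxes refer to $\LL$, with the origin at an $X$-face that touches the origin of $\Z^2$. Call the points $z = (10i,10j)$ with $i+j$ even \textit{centers}. Distinct centers are at $\ell^1$-distance at least $20$, and the sets $W_z := \{ x : |x-z|_1 \leq 10 \}$ cover $\LL$. For a center $z$, let $Q_z := z+\{0,1\}^2$. Its \textit{ports} are the two bonds that join it to $z+(0,-1)$ and $z+(1,-1)$.

Say that $z$ is \textit{active} if the four sides of $Q_z$ are marked. Centers are active independently with probability $s_0 := (2\nu_Y)^4 > 0$. Say that $Q_z$ is \textit{reflecting} if $z$ is active, the four sides of $Q_z$ are occupied, and the six bonds leaving $Q_z$ other than the ports are vacant. Let $\omega$ be the set of occupied bonds that are not sides of reflecting squares. By step 1, if a trajectory visits two sites outside the reflecting squares, then these sites are connected in $\omega$. So it suffices to show that the event $E_n$ that $\omega$ connects $\Lambda_5$ to $\partial \Lambda_n$ has exponentially small probability.

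\item Let $T_z$ be the set of bonds with an endpoint in $W_z$. Call a center $z$ \textit{regular} if all endpoints of the bonds in $T_z$ lie in $\Lambda_{n-1} \setminus \Lambda_5$. Call a bond \textit{regular} if it lies in $T_z$ for a regular $z$. Let $g(t,s)$ be the probability of $E_n$ when regular bonds are occupied with probability $t$, the other bonds are occupied with probability $1/2$, and centers are active with probability $s$. We claim that there is an absolute constant $C_1$ such that
\begin{equation} \label{eq5b}
\frac{\partial g}{\partial t} \leq -C_1 \frac{\partial g}{\partial s} \qquad (1/4 \leq t \leq 1/2, \; 0 \leq s \leq 1).
\end{equation}
Call a bond or a center \textit{pivotal} if changing its occupation or activity changes the indicator of $E_n$. The left-hand side of (\ref{eq5b}) is at most the expected number of pivotal regular bonds. Activating a center can only remove bonds from $\omega$, so $-\partial g/\partial s$ equals the expected number of pivotal centers. It is therefore enough to show that if $z$ is regular and some bond of $T_z$ is pivotal, then $z$ can be made pivotal by changing occupations in $T_z$. This gives (\ref{eq5b}) with $C_1 = |T_z| \, 4^{|T_z|}$.

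The set $\omega \setminus T_z$ depends neither on the bonds in $T_z$ nor on the activity of $z$. If a bond of $T_z$ is pivotal, then $\omega \setminus T_z$ does not connect $\Lambda_5$ to $\partial \Lambda_n$, but it connects these two sets to sites $x$ and $y$, respectively, at $\ell^1$-distance $11$ from $z$. In particular $x \neq y$. For $k \geq 1$, any two distinct sites at $\ell^1$-distance $k+1$ from $z$ have distinct neighbors at distance $k$. Hence there are disjoint paths from $x$ and $y$ that approach $z$ at every step. Stop them when they first meet the cycle bounding $z+\{-1,0,1,2\}^2$. Continue them along disjoint parts of this cycle to the outer endpoints of the two ports, in some order.

Occupy these two paths, the two ports and the four sides of $Q_z$, and make the rest of $T_z$ vacant. If $z$ is inactive, then $x$ is connected to $y$ and $E_n$ holds. If $z$ is active, then $Q_z$ is reflecting, the two paths are dead ends, and $E_n$ fails. This proves (\ref{eq5b}).

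\item Let $\tau := \min(1/4, s_0/C_1)$. By (\ref{eq5b}), the function $g$ does not decrease along the segment from $(1/2,s_0)$ to $(1/2-\tau,0)$. So the probability of $E_n$ is at most $g(1/2-\tau,0)$. All bonds in $\Lambda_{n-30} \setminus \Lambda_{30}$ are regular. Hence $g(1/2-\tau,0)$ is at most the probability that bond percolation with parameter $1/2-\tau$ crosses this annulus, which is exponentially small in $n$. \qedhere
\end{enumerate}
\end{proof}

We can now give the counterexamples to Conjecture \ref{conj1b}.

\begin{theorem} \label{thm5d}
If $\nu_Y>0$ and $\max(\nu_X,\nu_Z) \geq 1/2$, then $p_c(\nu')<1/2$ for every positive $\nu'$ in a neighborhood of $\nu$. In particular, Conjecture \ref{conj1b} fails on a non-empty open set of laws.
\end{theorem}

\begin{proof}
By Proposition \ref{prop5c} and Corollary \ref{cor3b}(1), all laws near $\nu$ are localized, so Theorem \ref{thm5b} applies to the positive ones. If $\max(\nu_X,\nu_Z) = 1/2$, then every neighborhood of $\nu$ contains a non-empty open set of positive laws with $\nu'_X, \nu'_Z < 1/2$.
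\end{proof}

\end{document}
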